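\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Elementary nilsequences and popular parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which nondegenerate patterns $x$, $x+M_1d$, $x+M_2d$, $x+(M_1+M_2)d$, with $M_1,M_2$ integer matrices, have a popular difference in every dense subset of $\Z^k$. They are exactly those for which no two eigenvalues of $M_2M_1^{-1}$ have sum zero, and the same condition characterizes large intersections in ergodic systems. Sufficiency extends to finite and to countable abelian groups under a natural divisibility hypothesis. The proof uses the characterization of elementary nilsequences by compactness, due to Host and Kra, in place of a counting lemma.
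\end{abstract}
\maketitle

\section{Introduction}

A random set of density $\alpha$ contains a given configuration of $r$ points with frequency $\alpha^r$. An arbitrary set of the same density can contain far fewer configurations. For some patterns, however, there is always a nonzero common difference, called \emph{popular}, for which the random count is essentially reached. For progressions of length $3$ this is a linear phenomenon, and Green~\cite{G} proved it by Fourier analysis. Length $4$ calls for quadratic tools. The ergodic version is due to Bergelson, Host and Kra~\cite{BHK} and the combinatorial one to Green and Tao~\cite{GT2}. Ruzsa's appendix to~\cite{BHK} rules out length $5$.

The argument for length $4$ rests on a symmetry shared by all parallelograms $x,x+ad,x+bd,x+(a+b)d$ (see~\cite{F}). No other pattern of four points in $\Z$ has popular differences~\cite{SSZ}. Ackelsberg, Bergelson and Best~\cite{ABB} carried the ergodic theorem over to countable abelian groups and asked what happens when the integers $a,b$ are replaced by homomorphisms.

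The closest earlier work is that of Berger, Sah, Sawhney and Tidor~\cite{BSST}. They showed that a parallelogram given by matrices $M_1,M_2$ has popular differences in $(\F_p^n)^k$ if no two eigenvalues of $M_2M_1^{-1}$ are negatives of each other. They also showed that one pattern violating this condition, the rotated square, fails to have them in $(\F_5^n)^2$. For patterns of three points they treated all compact abelian groups, but both results on four points are confined to vector spaces. Ackelsberg and Bergelson~\cite{AB} proposed that the same eigenvalue condition governs rings of integers. To our knowledge, its sufficiency and its necessity have both remained open in $\Z^k$. We prove both, and we prove sufficiency in other abelian groups.

The method comes from Host and Kra~\cite{HK}. They showed that the \emph{elementary} nilsequences, which span the $2$-step nilsequences, are the sequences whose translates lie in a compact set after multiplication by suitable exponentials. They also showed that these sequences fall into mutually orthogonal classes that form a group. We take the compactness property as a definition in an arbitrary abelian group and keep track of the exponentials. Matrices then act on classes. A product of elementary functions along a parallelogram is either almost periodic or of mean zero, and a short computation with classes shows that in the first case its factors occur in conjugate pairs. No equidistribution theorem is needed.

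Several other ideas are borrowed. Averaging over differences in a Bohr set goes back to~\cite{BHK,G}. Our classes are relatives of the higher order dual groups of~\cite{Sz} and the symbols of~\cite{GTZ}, and Lemma~\ref{lem:pair} is a form of the linear algebra in~\cite{BSST}. Our counterexamples follow the plan of~\cite{SSZ,BSST}: a quadratic construction, followed by a random correction for exceptional differences. The new ingredient there is Lemma~\ref{lem:negative}, which works for every eigenvalue.

\section{Definitions and examples}

\subsection{Parallelograms}

\begin{convention}
Throughout, $M_1$ and $M_2$ are $k\times k$ integer matrices such that $M_1$, $M_2$, $M_1-M_2$ and $M_1+M_2$ are nonsingular.
\end{convention}

\begin{notation}
We set $M_0=0$, $M_3=M_1+M_2$, $A=M_2M_1^{-1}$ and
\[
\Delta=\det M_1\,\det M_2\,\det(M_1-M_2)\,\det(M_1+M_2)\,\det(M_1\otimes M_2+M_2\otimes M_1).
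\]
For a subset $E$ of $G^k$, where $G$ is an abelian group, and for $d\in G^k$, let $N_E(d)$ be the number of $x$ such that $x+M_jd\in E$ for $j=0,1,2,3$. We write $[N]=\{1,\dots,N\}$.
\end{notation}

\begin{definition}
The \emph{spectral condition} holds if the eigenvalues $\lambda_1,\dots,\lambda_k$ of $A$ satisfy $\lambda_i+\lambda_j\ne0$ for all $i,j$.
\end{definition}

The last factor of $\Delta$ equals $(\det M_1)^{2k}\prod_{i,j}(\lambda_i+\lambda_j)$, so the spectral condition means that $\Delta\neq0$. Likewise, a prime $p$ does not divide $\Delta$ exactly when the convention and the spectral condition hold modulo $p$. The terms with $i=j$ show that $\Delta$ is even.

\subsection{Elementary functions}

\begin{notation}
Let $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$. For an abelian group $H$, we write $\wh H$ for the group of all homomorphisms $H\to\T$, and $\sigma^ha=a(\cdot+h)$ for $a\in\ell^\infty(H)$. A \emph{mean} is a translation invariant, positive, normalized linear functional on $\ell^\infty(H)$.
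\end{notation}

Recall that $a$ is \emph{almost periodic} if its translates form a relatively compact subset of $\ell^\infty(H)$ or, equivalently, if it is a uniform limit of linear combinations of characters. All means agree on such functions. A nonnegative almost periodic function has positive mean unless it vanishes identically.

\begin{definition}
For a map $\beta\colon H\to\wh H$, let $\CE(\beta)$ be the set of $a\in\ell^\infty(H)$ such that the functions
\[
a^{[h]}:=e\bigl(-\beta(h)\bigr)\,\sigma^ha\qquad(h\in H)
\]
form a relatively compact subset of $\ell^\infty(H)$. A function is \emph{elementary} if it belongs to some $\CE(\beta)$.
\end{definition}

For $H=\Z$, these are the elementary nilsequences, by~\cite[Theorem~1]{HK}.

\subsection{Functions arising from nilpotent groups}
\label{subsec:example}
The following computation is taken from~\cite{HK}. Let $L$ be a locally compact $2$-step nilpotent group, $\Lambda$ a discrete cocompact subgroup and $\tau\colon H\to L$ a homomorphism. Call a continuous function $F$ on $L/\Lambda$ \emph{vertical} if $F(zy)=\chi(z)F(y)$ for all central $z$ and all $y$, where $\chi$ is a character of the center.

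Fix $y_0\in L/\Lambda$, and write $\tau(h)=g_h\gamma_h$, where $\gamma_h$ fixes $y_0$ and $g_h$ stays in a compact set. Then
\[
F\bigl(\tau(n+h)y_0\bigr)=\chi\bigl([\gamma_h,\tau(n)]\bigr)\,F\bigl(g_h\tau(n)y_0\bigr).
\]
As functions of $n$, the first factor is a character and the second lies in a compact family. Thus $n\mapsto F(\tau(n)y_0)$ is elementary.

\section{Results}

\subsection{The integers}

\begin{theorem}
\label{th:main}
The following are equivalent:
\begin{enumerate}
\item The spectral condition holds.
\item For all $\alpha,\varepsilon>0$ and all large $N$, every $E\subset[N]^k$ with $|E|\ge\alpha N^k$ admits $d\in\Z^k\setminus\{0\}$ with $N_E(d)\ge(\alpha^4-\varepsilon)N^k$.
\item For every ergodic $\Z^k$-system $(X,\mu,T)$, every measurable set $E$ and every $\varepsilon>0$, the set
\begin{equation}
\label{eq:large}
\Bigl\{d\colon\mu\Bigl(\bigcap_{j=0}^3T_{M_jd}^{-1}E\Bigr)>\mu(E)^4-\varepsilon\Bigr\}
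\end{equation}
is syndetic.
\end{enumerate}
\end{theorem}

If $M_1,M_2$ are the multiplications by elements $r,s$ of the ring of integers of a number field, then the eigenvalues of $A$ are the conjugates of $s/r$. For the Gaussian integers we obtain:

\begin{corollary}
Let $r,s\in\Z[i]$ be nonzero, with $r\ne\pm s$. The pattern $x$, $x+rd$, $x+sd$, $x+(r+s)d$, where $d\in\Z[i]$, has popular differences in the sense of Theorem~\ref{th:main} if and only if it is not a rectangle. In particular, squares do not have popular differences.
\end{corollary}

\subsection{Other groups}
The Bohr set of radius $\rho$ defined by a finite set $S\subset\wh H$ is $\{x\colon\norm x_S<\rho\}$, where $\norm x_S=\max_{\xi\in S}\norm{\xi(x)}_\T$.

\begin{theorem}
\label{th:finite}
Assume that $\Delta\ne0$. For all $\varepsilon,\rho>0$ and $R\ge1$ there exists $c>0$ with the following property. Let $G$ be a finite abelian group of order prime to $\Delta$, let $E\subset G^k$ have density $\alpha$, and let $B\subset G^k$ be a Bohr set of radius $\rho$ defined by at most $R$ characters. Then at least $c|G|^k$ elements $d\in B$ satisfy
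\[
N_E(d)\ge(\alpha^4-\varepsilon)|G|^k .
\]
\end{theorem}

For $G=\F_p^n$ this gives the positive result of~\cite{BSST}.

\begin{theorem}
\label{th:ergodic}
Assume that $\Delta\ne0$, and let $G$ be a countable abelian group in which $\Delta G$ has finite index. Then the set~\eqref{eq:large} is syndetic for every ergodic $G^k$-system, every measurable set $E$ and every $\varepsilon>0$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:finite} and~\ref{sec:ergodic}.

\subsection{Necessity}
In Section~\ref{sec:counter} we show:

\begin{theorem}
\label{th:counter}
Assume that the spectral condition fails. Then there exist $c,\alpha_0>0$ such that:
\begin{enumerate}
\item\label{it:ergodic} For some ergodic $\Z^k$-system and some set $E$ of measure $1/2$, the intersection in~\eqref{eq:large} has measure at most $(1-c)\mu(E)^4$ for all $d$ outside a subgroup of infinite index.
\item\label{it:box} For $0<\alpha\le\alpha_0$ and all large $N$, there exists $E\subset[N]^k$ with $|E|\ge\alpha N^k$ and $N_E(d)\le(1-c)\alpha^4N^k$ for every $d\ne0$.
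\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} follows from Theorems~\ref{th:ergodic} and~\ref{th:counter} together with the transfer of Theorem~\ref{th:finite} to boxes in Section~\ref{subsec:box}. Our proof gives no bound for the constant in Theorem~\ref{th:finite}, and we do not treat patterns other than parallelograms.

\section{Basic properties of elementary functions}

\subsection{Orthogonality}
Let $H$ be an abelian group and $m$ a mean on $H$. The following facts are read off from the definition.
\begin{itemize}
\item $\CE(\beta)$ is a vector space, invariant under translations and under multiplication by characters.
\item $\overline{\CE(\beta)}=\CE(-\beta)$ and $\CE(\beta)\cdot\CE(\beta')\subset\CE(\beta+\beta')$.
\item $\CE(\beta)=\CE(\beta')$ if $\beta-\beta'$ has finite image, and $\CE(0)$ is the space of almost periodic functions.
\item If $\pi\colon H'\to H$ is a homomorphism and $a\in\CE(\beta)$, then $a\circ\pi\in\CE(\beta')$, where $\beta'(h)=\beta(\pi h)\circ\pi$.
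\end{itemize}

Characters are orthonormal for $m$. By Bessel's inequality and a finite net, for every relatively compact $\mathcal K\subset\ell^\infty(H)$ and every $\eta>0$,
\begin{equation}
\label{eq:bessel}
\bigl\{\xi\in\wh H\colon |m(e(\xi)g)|\ge\eta\text{ for some }g\in\mathcal K\bigr\}\quad\text{is finite.}
\end{equation}
This yields our version of the dichotomy in~\cite[Theorem~2]{HK}.

\begin{lemma}
\label{lem:dichotomy}
Let $a\in\CE(\beta)$. If $\beta$ has finite image, then $a$ is almost periodic. Otherwise $m(a)=0$.
\end{lemma}

\begin{proof}
The first statement was noted above. For the second, observe that $m(a)=m(\sigma^ha)=m\bigl(e(\beta(h))a^{[h]}\bigr)$ for every $h$, and apply~\eqref{eq:bessel}.
\end{proof}

\subsection{The group of classes}
We say that $\beta$ is a \emph{quasi-homomorphism} if $\beta(h+h')-\beta(h)-\beta(h')$ takes only finitely many values.

\begin{lemma}
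\label{lem:quasi}
If $\CE(\beta)\ne\{0\}$, then $\beta$ is a quasi-homomorphism.
\end{lemma}

\begin{proof}
Let $a\in\CE(\beta)$ be nonzero. Then $|a|^2$ is almost periodic, and so $m(|a|^2)>0$. The functions $a^{[h]}$ form a relatively compact subset of $\CE(\beta)$, and each map $g\mapsto g^{[h']}$ is an isometry. Using a finite net, we see that the functions $(a^{[h]})^{[h']}$, for $h,h'\in H$, also form a relatively compact set.

Put $\xi=\beta(h+h')-\beta(h)-\beta(h')$. Up to a constant of modulus $1$, the function $(a^{[h]})^{[h']}$ equals $e(\xi)a^{[h+h']}$. Thus
\[
\Bigl|m\Bigl(e(\xi)\,a^{[h+h']}\,\overline{(a^{[h]})^{[h']}}\Bigr)\Bigr|=m(|a|^2),
\]
and~\eqref{eq:bessel} confines $\xi$ to a finite set.
\end{proof}

\begin{definition}
The \emph{group of classes} $\CQ$ is the group of quasi-homomorphisms $H\to\wh H$, modulo the maps with finite image.
\end{definition}

The space $\CE(c)$ is well defined for $c\in\CQ$, and by Lemma~\ref{lem:quasi} every elementary function lies in such a space.

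\section{Taking products}

In this section $\Delta\ne0$ and $H=G^k$, where $G$ is an abelian group in which $\Delta G$ has finite index.

\subsection{Classes along a parallelogram}
An integer matrix $M$ acts on $\CQ$ in two commuting ways, sending $\beta$ to $h\mapsto\beta(Mh)$ and to $h\mapsto\beta(h)\circ M$. Both actions are additive in $M$; for the first, this uses that $\beta$ is a quasi-homomorphism. The elements of $\wh H$ annihilated by $\Delta$ form the dual of $H/\Delta H$, which is finite. Therefore multiplication by $\Delta$ is one to one on $\CQ$, and $\CQ$ embeds in $\CQ\otimes\Z[1/\Delta]$. Both actions extend to matrices over $\Z[1/\Delta]$. We write $Y$ and $Z$ for the two actions of $A$.

Let $a_j\in\CE(\beta_j)$ for $0\le j\le3$, where $\beta_j$ has class $c_j$. The function
\begin{equation}
\label{eq:Psi}
\Psi(x,d)=\prod_{j=0}^3a_j(x+M_jd)
\end{equation}
on $H^2$ belongs to $\CE(\beta_\Psi)$, where $\beta_\Psi(h,t)$ is the homomorphism
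\[
(x,d)\mapsto\sum_{j=0}^3\beta_j(h+M_jt)(x+M_jd).
\]

\begin{lemma}
\label{lem:pair}
If $\beta_\Psi$ has finite image, then $c_3=-c_0$ and $c_2=-c_1$.
\end{lemma}

\begin{proof}
Set one of $h,t$ and one of $x,d$ equal to $0$. This gives four relations in $\CQ$. Composing with $M_1^{-1}$ in the variables $t$ and $d$, and using that the matrices $M_jM_1^{-1}$ are $0,I,A,I+A$, we can write them as
\begin{align*}
c_0+c_1+c_2+c_3&=0, & c_1+Yc_2+(1+Y)c_3&=0,\\
c_1+Zc_2+(1+Z)c_3&=0, & c_1+YZc_2+(1+Y)(1+Z)c_3&=0.
\end{align*}
Put $r=c_1+c_3$ and $s=c_2+c_3$. The last three relations say that
\[
r=-Ys=-Zs\quad\text{and}\quad (Y+Z)c_3=-r-YZs .
\]
Hence $(Y+Z)(r+s)=-2YZs-2r=2(Y+Z)c_3$. Since $c_1+c_2=r+s-2c_3$, the class $c=c_1+c_2$ satisfies $Yc=-Zc$.

The characteristic polynomial $P$ of $A$ annihilates both $Y$ and $Z$. Thus $P(Y)c=0$ and $P(-Y)c=P(Z)c=0$. The resultant of $P(t)$ and $P(-t)$ therefore annihilates $c$. This resultant is $\pm\prod_{i,j}(\lambda_i+\lambda_j)$, a unit of $\Z[1/\Delta]$, and so $c=0$. The first relation now gives $c_0+c_3=0$.
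\end{proof}

\subsection{Positivity}
Let $m$ and $m_2$ be means on $H$ and $H^2$. For bounded functions on $H$, write
\[
I_w(f_0,f_1,f_2,f_3)=m_2\Bigl(w(d)\prod_{j=0}^3f_j(x+M_jd)\Bigr),\qquad I_w(f)=I_w(f,f,f,f).
\]

\begin{proposition}
\label{prop:positive}
Let $F$ be a real valued finite sum of elementary functions. There exists an almost periodic function $D\ge0$ on $H$, independent of the means, with $D(0)=0$ and such that
\[
I_w(F)\ge m(F)^4-m(wD)
\]
for every almost periodic $w\ge0$ with $m(w)=1$.
\end{proposition}

\begin{proof}
Grouping terms, write $F=\sum_ca_c$, a finite sum over distinct classes, with $a_c\in\CE(c)$. Replacing $a_c$ by $(a_c+\overline{a_{-c}})/2$, we can assume that $a_{-c}=\overline{a_c}$. In particular $a_0$ is real, and $m(a_0)=m(F)$ by Lemma~\ref{lem:dichotomy}.

Expand $\prod_jF(x+M_jd)$ as a sum of functions $\Psi$ of the form~\eqref{eq:Psi}. Since $w(d)\Psi(x,d)$ belongs to $\CE(\beta_\Psi)$, its mean vanishes if $\beta_\Psi$ has infinite image. Let $\mathcal P$ be the family of the remaining terms. Each $\Psi\in\mathcal P$ is almost periodic, and so is
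\begin{equation}
\label{eq:D}
D(d):=\sum_{\Psi\in\mathcal P}\ \sup_x|\Psi(x,d)-\Psi(x,0)| .
\end{equation}
Means on almost periodic functions are unique, whence $m_2\bigl(w(d)\Psi(x,0)\bigr)=m\bigl(\Psi(\cdot,0)\bigr)$. By Lemma~\ref{lem:pair}, for $\Psi\in\mathcal P$ we have
\[
\Psi(\cdot,0)=|a_{c_0}|^2|a_{c_1}|^2\ge0 .
\]
Keeping only the term in which all four classes are trivial, we get
\[
I_w(F)\ge m(a_0^4)-m(wD)\ge m(a_0)^4-m(wD).\qedhere
\]
\end{proof}

\section{Finite groups}
\label{sec:finite}

\subsection{Limit functions}
Assume that Theorem~\ref{th:finite} fails for some $\varepsilon,\rho,R$. For every $n$ there are then a group $H_n=G_n^k$, a set $E_n$ and a set $S_n$ of at most $R$ characters that contradict it with $c=1/n$. Fix a nonprincipal ultrafilter and let $H$ be the ultraproduct of the $H_n$. Multiplication by $\Delta$ is a bijection of $H$, and each $H_n$ has odd order.

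A \emph{limit function} on $H$ is a function $(x_n)\mapsto\lim f_n(x_n)$, where the $f_n$ are uniformly bounded. Its average and its Gowers norms are defined as the limits of those of the $f_n$. The average is the integral for the Loeb measure. It extends to a mean $m$ on $H$: take a positive extension by the Hahn--Banach theorem, and average its translates using the amenability of $H$. We define $m_2$ on $H^2$ in the same way.

The next lemma is deduced in Appendix~\ref{ap:inverse} from the inverse theorem of Green and Tao~\cite{GT1}. Inverse theorems are now available in every degree on all finite abelian groups~\cite{CGS}, but we do not need them.

\begin{lemma}
\label{lem:inverse}
If a limit function $g$ satisfies $m(g\bar a)=0$ for every elementary limit function $a$, then $\norm g_{U^3}=0$.
\end{lemma}

\begin{lemma}
\label{lem:neumann}
Let $w,f_0,\dots,f_3$ be limit functions, with $w$ almost periodic and $\norm{f_j}_{U^3}=0$ for some $j$. Then $I_w(f_0,f_1,f_2,f_3)=0$.
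\end{lemma}

\begin{proof}
We can assume that $|f_i|\le1$. For $i\neq j$, the matrix $M_i-M_j$ is an automorphism of $H_n$. Three applications of the Cauchy--Schwarz inequality therefore bound the unweighted average on $H_n^2$ by the $U^3$ norm of any one of the four functions. The bound persists with a character as weight. Indeed, a character of $d$ can be written as $\chi(x+M_1d)\overline{\chi(x)}$, and multiplying by a character does not change the $U^3$ norm.

Let $\eta>0$. The limit function $u(t)=(\eta-\norm{\sigma^{-t}w-w}_\infty)_+$ is almost periodic and positive at $0$. Normalize it to have mean $1$. Then $\norm{w-w*u}_\infty\le\eta$. On $H_n$, the Fourier coefficients of $w_n*u_n$ have $\ell^1$ norm at most $\norm{w_n}_2\norm{u_n}_2$, which is bounded. Thus $I_{w*u}(f_0,\dots,f_3)=0$, and we let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}
Let $f$ be the limit of the indicator functions of the $E_n$, let $\alpha=m(f)$ and let $\eta=\varepsilon/62$. The elementary limit functions span a unital algebra that is closed under conjugation. Let $f'$ be the conditional expectation of $f$ on the $\sigma$-algebra that it generates. After a modification on a null set, $f'$ is a limit function with values in $[0,1]$. By Lemma~\ref{lem:inverse}, $\norm{f-f'}_{U^3}=0$.

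Choose a real valued $F$ in the algebra with $|F|\le2$ and $m(|F-f'|)\le\eta$. The function $D$ given by~\eqref{eq:D} is a limit function. Let $S$ be the ultraproduct of the sets $S_n$, and let $w$ be the multiple of
\[
(\eta-D(d))_+\,(\rho-\norm d_S)_+
\]
that has mean $1$. It exists because this product is almost periodic and positive at~$0$.

Lemma~\ref{lem:neumann} gives $I_w(f)=I_w(f')$. For fixed $d$, each $x+M_jd$ is uniformly distributed. Replacing one factor at a time, we obtain $|I_w(f')-I_w(F)|\le15\eta$, and similarly $|m(F)^4-\alpha^4|\le15\eta$. By Proposition~\ref{prop:positive},
\[
I_w(f)\ge\alpha^4-31\eta=\alpha^4-\varepsilon/2 .
\]
On the other hand, $w$ is the limit of uniformly bounded nonnegative functions supported on our Bohr sets, and the popular differences in these sets have density less than $1/n$ in $H_n$. Hence $I_w(f)\le\alpha^4-\varepsilon$, a contradiction.\qed

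\subsection{Boxes}
\label{subsec:box}
We deduce the implication (i) $\Rightarrow$ (ii) of Theorem~\ref{th:main}. Let $\eta>0$ be small. For large $N$, choose $N'$ prime to $\Delta$ with $(1+\eta)N\le N'\le(1+2\eta)N$, and view $E$ in $(\Z/N'\Z)^k$. Consider the Bohr set defined by the $k$ coordinate characters. If its radius is small enough in terms of $\eta,M_1,M_2$, then its elements have representatives $d\in\Z^k$ with $\norm{M_jd}_\infty<\eta N$ for all $j$. For such $d$, every parallelogram in $E$ modulo $N'$ is a parallelogram in $E$.

Apply Theorem~\ref{th:finite} with $\eta$ in place of $\varepsilon$. If $\eta$ is small enough, we obtain at least $cN^k$ elements $d$ with $N_E(d)\ge(\alpha^4-\varepsilon)N^k$. For large $N$, one of them is nonzero.\qed

\section{Ergodic systems}
\label{sec:ergodic}

Let $H=G^k$ be as in Theorem~\ref{th:ergodic} and let $(X,\mu,T)$ be an ergodic $H$-system. Its Conze--Lesigne factor $\CZ_2$ is characterized by the property that a bounded function is orthogonal to it exactly when its third Host--Kra seminorm vanishes. We use two known results.
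\begin{itemize}
\item The factor $\CZ_2$ is an inverse limit of ergodic systems $L/\Lambda$ as in Section~\ref{subsec:example}, where $L$ is Polish and $H$ acts by translations through a homomorphism $\tau\colon H\to L$ (Jamneshan, Shalom and Tao~\cite{JST}).
\item Suppose that $(M_i-M_j)H$ has finite index for all $i\ne j$, as is the case here. If one of the bounded functions $f_0,\dots,f_3$ is orthogonal to $\CZ_2$, then the averages of $C(d)=\int\prod_jf_j\circ T_{M_jd}\,d\mu$ tend to $0$ along every F{\o}lner sequence (see~\cite{ABB}). Equivalently, every mean vanishes on $C$.
\end{itemize}

The second statement also holds for $wC$ when $w$ is almost periodic. It suffices to check this for a character $w=\chi$. If $\chi$ is nontrivial on $\ker M_1\cap\ker M_2$, it follows from the invariance of $C$ under this subgroup. Otherwise $\chi(d)=\chi_1(M_1d)\chi_2(M_2d)$ for some characters $\chi_1,\chi_2$. Pass to an ergodic extension that has eigenfunctions $\phi_1,\phi_2$ of modulus $1$ with these eigenvalues. Then $\chi C$ is the correlation of $f_0\overline{\phi_1\phi_2}$, $f_1\phi_1$, $f_2\phi_2$ and $f_3$, and the third seminorms are unchanged.

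\begin{proof}[Proof of Theorem~\ref{th:ergodic}]
Write $C_f$ for the correlation of four copies of $f$. Let $f=1_E$, let $f'$ be its conditional expectation on $\CZ_2$, and let $\eta=\varepsilon/62$.

The center of $L$ commutes with the transitive action of $L$ on $L/\Lambda$, and so it acts equicontinuously. Its closure is a compact abelian group, and therefore the vertical functions span a dense subspace of the continuous functions. Thus on some factor $L/\Lambda$ there is a real valued finite sum $F$ of vertical functions with $|F|\le2$ and $\norm{F-f'}_{L^1}\le\eta$.

By the mean ergodic theorem, some point $y_0\in L/\Lambda$ is generic along some F{\o}lner sequence. Let $m$ be a mean obtained as a limit along this sequence, let $m'$ be an arbitrary mean on $H$, and define $m_2$ by applying $m$ in $x$ and then $m'$ in $d$. By Section~\ref{subsec:example}, Proposition~\ref{prop:positive} applies to $x\mapsto F(\tau(x)y_0)$. With $w$ the multiple of $(\eta-D)_+$ of mean $1$, it gives
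\[
m'(wC_F)\ge\Bigl(\int F\,d\mu\Bigr)^4-\eta .
\]
As in the previous section, it follows that
\[
m'(wC_f)=m'(wC_{f'})\ge\mu(E)^4-\varepsilon/2 .
\]
If the set~\eqref{eq:large} were not syndetic, some mean $m'$ would vanish on its indicator function. For this mean, $m'(wC_f)\le\mu(E)^4-\varepsilon$, a contradiction.
\end{proof}

\section{Counterexamples}
\label{sec:counter}

Here we prove Theorem~\ref{th:counter}. Assume that $\lambda$ and $-\lambda$ are eigenvalues of $A$. By our convention, $\lambda\notin\{0,1,-1\}$.

\begin{notation}
Let $K=\Q(\lambda)$. Define vectors of $K^4$, indexed by $0\le j\le3$:
\begin{align*}
z&=(0,1,\lambda,1+\lambda), & z'&=(0,1,-\lambda,1-\lambda),\\
b&=(1,-1,-1,1), & \kappa&=(1-\lambda,-1-\lambda,1+\lambda,\lambda-1).
\end{align*}
\end{notation}

The $z_j$ are distinct. The $\kappa_j$ are distinct, nonzero and have sum $0$. A direct computation gives
\begin{gather}
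\label{eq:id1}
\sum b_j=\sum b_jz_j=\sum b_jz_j'=\sum b_jz_jz_j'=0,\qquad\sum b_jz_j^2=2\lambda,\\
\label{eq:id2}
\sum b_j\kappa_j=\sum b_jz_j\kappa_j=\sum b_jz_j^2\kappa_j=0 .
\end{gather}
The identity $\sum b_jz_jz_j'=0$ is where the pair of opposite eigenvalues is used.

\subsection{A negative trigonometric polynomial}
For a finitely supported function $\gamma\colon K\to\R$, define a continuous function on the compact group $\wh K$ by
\[
\Phi_\gamma(\chi)=\sum_{\eta,\zeta\in K}\cos\bigl(2\pi\chi(\eta)\bigr)\prod_{j=0}^3\gamma(\eta+\kappa_j\zeta).
\]

\begin{lemma}
\label{lem:negative}
There exist $\gamma_1,\dots,\gamma_q$ such that $\sum_l\Phi_{\gamma_l}\le-1$ on $\wh K$.
\end{lemma}

\begin{proof}
Finite sums of functions $\Phi_\gamma$ form a convex cone. Assume that it contains no strictly negative function. By the Hahn--Banach theorem, there is a probability measure $\nu$ on $\wh K$ with $\int\Phi_\gamma\,d\nu\ge0$ for every $\gamma$. Setting $\psi(\eta)=\int\cos(2\pi\chi(\eta))\,d\nu(\chi)$, we have
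\begin{equation}
\label{eq:dual}
\sum_\eta\psi(\eta)\gamma(\eta)^4+\sum_\eta\sum_{\zeta\ne0}\psi(\eta)\prod_j\gamma(\eta+\kappa_j\zeta)\ge0 .
\end{equation}
For $\zeta\ne0$, the four points $\eta+\kappa_j\zeta$ are distinct and their barycenter is $\eta$. We call them a \emph{quadruple}. Put $\theta=\nu(\{0\})$. For every nonzero $y\in K$, the averages of $\zeta\mapsto\psi(y\zeta)$ along a F{\o}lner sequence tend to $\theta$.

First assume that $\theta=0$. There exists $\zeta\ne0$ with $\sum_j\psi(\kappa_j\zeta)<1$. Let $\gamma$ be supported on the four points $\kappa_j\zeta$, with values $\pm1$ whose product is $-1$. The second sum in~\eqref{eq:dual} is at most $-\psi(0)=-1$, a contradiction.

Now assume that $\theta>0$. Infinitely many $\zeta$ satisfy $\psi(-\kappa_0\zeta)\ge\theta/2$. For $\zeta_1,\dots,\zeta_n$ in this infinite set, consider the quadruples
\[
Q_i=\{(\kappa_j-\kappa_0)\zeta_i\colon0\le j\le3\}.
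\]
Each contains $0$, and $Q_i$ has barycenter $-\kappa_0\zeta_i$. We claim that the $\zeta_i$ can be chosen so that the $Q_i$ meet only at $0$ and are the only quadruples in their union.

Each of the finitely many coincidences to be avoided is a system of linear equations in $\zeta_1,\dots,\zeta_n$. Choosing the $\zeta_i$ one at a time, we can ensure that such a system holds only if it holds identically. If four points of the union form a quadruple identically, then for every $i$ the vector of their coefficients of $\zeta_i$ is a linear combination of $(1,1,1,1)$ and $\kappa$. A nonzero vector of this kind has at most one zero entry. So if one of the points lies in $Q_i\setminus\{0\}$, then at least three do. This can happen for only one $i$, and the claim follows.

Let $\gamma$ be supported on the union, with $\gamma(0)=8/\theta$, and with values $\pm1$ of product $-1$ on each $Q_i\setminus\{0\}$. The left side of~\eqref{eq:dual} is at most $(8/\theta)^4+3n-4n$, which is negative for large $n$.
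\end{proof}

\subsection{The quadratic construction}
Fix $\gamma_1,\dots,\gamma_q$ as in Lemma~\ref{lem:negative}. We choose positive integers $r_1,\dots,r_q$ with the following property: if $\epsilon\in\{0,1,-1\}^4$ and
\begin{equation}
\label{eq:r}
\sum_j\epsilon_jr_{l_j}=\sum_j\epsilon_jz_jr_{l_j}=0,
\end{equation}
then either $\epsilon=0$, or $\epsilon=\pm b$ and the indices $l_j$ are all equal. As above, we can ensure that~\eqref{eq:r} holds only if it holds identically in the $r_l$. It then suffices to check that $\pm b$ are the only nonzero $\epsilon\in\{0,1,-1\}^4$ with $\sum\epsilon_j=\sum\epsilon_jz_j=0$. Two nonzero entries are excluded because the $z_j$ are distinct. The other balanced choices of four signs give $\sum\epsilon_jz_j\in\{\pm2,\pm2\lambda\}$.

Let $u,v$ be nonzero linear forms with coefficients in $K$ such that $uA=\lambda u$ and $vA=-\lambda v$. They are linearly independent over $K$. We work in two settings at once.
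\begin{itemize}
\item $H=\Z^k$, and $\omega\colon K\to\T$ is an injective homomorphism. Averages are limits over boxes, uniform in the position of the box.
\item $H=\F_p^k$, where $p$ is the norm of a large prime ideal of $K$ of degree one, and $\omega(y)=y/p$ on $\F_p$. We reduce our finitely many elements of $K$ modulo this ideal. For large $p$, the finitely many nonzero expressions in them that occur below remain nonzero, and $u,v$ remain independent.
\end{itemize}
Let $P$ be a nonconstant polynomial of degree at most $2$ in two variables. The average of $e(\omega(P(u(x),v(x))))$ is $0$ in the first setting, by Weyl's theorem. In the second, it is a normalized Gauss sum, of modulus at most $p^{-1/2}$.

Define
\[
f(x)=1+2\delta\sum_{l=1}^q\sum_{\xi}\gamma_l(\xi)\cos\Bigl(2\pi\omega\bigl(\xi u(x)^2+r_lu(x)v(x)\bigr)\Bigr),
\]
where $0<\delta<1/2$ is a constant small enough that $0\le f\le2$.

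\begin{lemma}
\label{lem:quadratic}
The average of $f$ is $1$. If $u(M_1d)\ne0$, the average over $x$ of $\prod_jf(x+M_jd)$ is at most $1-2\delta^4$. In the second setting, both statements hold with an error $O(p^{-1/2})$ that is uniform in $d$.
\end{lemma}

\begin{proof}
The first statement holds because $r_l\ne0$. For the second, put $U=u(x)$, $V=v(x)$, $s=u(M_1d)$ and $t=v(M_1d)$. Then $u(x+M_jd)=U+z_js$ and $v(x+M_jd)=V+z_j't$. The product expands into finitely many multiples of functions $e(\omega(P))$, where
\[
P=\sum_j\epsilon_j\bigl(\xi_j(U+z_js)^2+r_{l_j}(U+z_js)(V+z_j't)\bigr),\qquad\epsilon\in\{0,1,-1\}^4 .
\]
Only the terms with $P$ constant matter. The choice $\epsilon=0$ contributes $1$.

Let $P$ be constant and $\epsilon\ne0$. Since $s\ne0$, the coefficients of $UV$ and $V$ give~\eqref{eq:r}. So $\epsilon=\pm b$ and the $l_j$ have a common value $l$. By~\eqref{eq:id1}, the terms containing $r_l$ cancel. The coefficients of $U^2$ and $U$ then give $\sum b_j\xi_j=\sum b_jz_j\xi_j=0$. By~\eqref{eq:id1} and~\eqref{eq:id2}, the solutions of these two equations are exactly $\xi_j=\eta+\kappa_j\zeta$, and for them $P=\pm2\lambda s^2\eta$.

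The average is therefore $1+2\delta^4\sum_l\Phi_{\gamma_l}(\chi)$, where $\chi(\eta)=\omega(2\lambda s^2\eta)$. In the second setting, $\chi$ is defined on a subgroup of $K$ containing all the relevant $\eta$, and we extend it to $K$. Lemma~\ref{lem:negative} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}, part~(\ref{it:ergodic})}
Use the first setting. Every product of translates of $f$ has a uniform average, so the closed orbit $X_0$ of $f$ in $[0,2]^{\Z^k}$ is uniquely ergodic. Let $X$ be the product of $X_0$ with the Bernoulli shift on $[0,1]^{\Z^k}$. This system is ergodic.

The set $E=\{(y,t)\in X\colon t_0\le y_0/2\}$ has measure $1/2$. If $u(M_1d)\ne0$, then the points $M_jd$ are distinct, and by Lemma~\ref{lem:quadratic} the intersection in~\eqref{eq:large} has measure at most $(1-2\delta^4)/16$. The remaining $d$ form a subgroup of infinite index.\qed

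\subsection{Proof of Theorem~\ref{th:counter}, part~(\ref{it:box})}
Use the second setting. We have to correct $f$ for the differences with $u(M_1d)=0$.

\subsection*{First step}
Let $\theta$ be a uniformly distributed row vector in $\F_p^k$, and put
\[
\theta_0=\theta(I-A),\qquad\theta_1=\theta A,\qquad\theta_2=-\theta .
\]
Each $\theta_i$ is uniformly distributed, and $\sum_{i=0}^2\theta_i(x+M_id)=0$ for all $x,d$. Let $(t_0,t_1,t_2)$ be independent of $\theta$ and uniformly distributed on the subgroup $t_0+t_1+t_2=0$ of $\T^3$. With $\eta=10^{-3}$, define
\[
g(x)=1-\eta\sum_{i=0}^2\cos\bigl(2\pi(\theta_ix/p+t_i)\bigr).
\]
The expectation of $g(x)$ is $1$.

For $d\ne0$, expand the expectation of $\prod_jg(x+M_jd)$ in powers of $\eta$. The terms of order $1$ vanish. So do those of order $2$, because the four points are distinct. Any product of our cosines has nonnegative expectation, since it is an average of characters of a compact group. The product with $\theta_i$ at the point $x+M_id$, for $i=0,1,2$, has expectation at least $1/4$. The whole expectation is thus at most
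\[
1-\eta^3/4+81\eta^4<1 .
\]
Let $\tilde g$ be a product of a fixed large number of independent copies of $g$. It is positive and bounded by an absolute constant $C$, its expectation is $1$ at each point, and $\prod_j\tilde g(x+M_jd)$ has expectation at most $1/32$ whenever $d\ne0$.

\subsection*{Second step}
Take independent copies $\tilde g_U$ of $\tilde g$, one for each $U\in\F_p$. Let $\alpha\le\alpha_0:=1/(4C)$ and $\alpha'=(1+\delta^4/8)\alpha$. Given these copies, put each $x\in\F_p^k$ in a set $E'$, independently, with probability
\[
\alpha'f(x)\,\tilde g_{u(x)}(x).
\]
The expected density of $E'$ is $\alpha'+O(p^{-1/2})$.

If $u(M_1d)\ne0$, the four values $u(x+M_jd)$ are distinct. By independence and Lemma~\ref{lem:quadratic}, the expectation of $p^{-k}N_{E'}(d)$ is at most $\alpha'^4(1-2\delta^4)+O(p^{-1/2})$. If $u(M_1d)=0$ and $d\ne0$, the four points use the same copy of $\tilde g$. Since $f\le2$, the expectation is then at most $\alpha'^4/2$.

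The intersections of $E'$ with the $p$ level sets of $u$ are independent. Changing one of them changes the density of $E'$, or $p^{-k}N_{E'}(d)$, by at most $4/p$. By McDiarmid's inequality, each of these quantities is within $p^{-1/3}$ of its expectation, except with probability at most $2\exp(-p^{1/3}/8)$. For large $p$, some $E'$ satisfies all these bounds simultaneously.

By the prime ideal theorem, we can take $N\le p\le(1+o(1))N$. Let $E$ be the set of points of $[N]^k$ whose reduction lies in $E'$. Then $|E|\ge\alpha N^k$ for large $N$. If $d\ne0$ and $N_E(d)>0$, then $M_1d$ is a nonzero vector with entries smaller than $N$ in absolute value, so $d$ is nonzero modulo $p$. Hence, for large $N$,
\[
N_E(d)\le\bigl(\alpha'^4(1-2\delta^4)+o(1)\bigr)N^k\le(1-\delta^4)\alpha^4N^k .
\]
Both parts of the theorem thus hold with $c=\delta^4$.\qed

\appendix

\section{Proof of Lemma~\ref{lem:inverse}}
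\label{ap:inverse}

\subsection{Localization}
A map from a subset of a group to $\T$ is \emph{locally quadratic} if its alternating sum vanishes on every $3$-dimensional parallelepiped contained in that subset. We use~\cite[Theorem~2.7]{GT1}. It states that if $g$ is bounded by $1$ on a finite abelian group of odd order and $\norm g_{U^3}\ge\eta$, then there are a regular Bohr set $B$, a point $y$ and a locally quadratic map $\phi$ on $y+B$ such that the average of $ge(-\phi)$ over $y+B$ has modulus at least $c(\eta)>0$. The Bohr set is defined by a set $S$ of $O_\eta(1)$ characters and has radius $\rho\ge c(\eta)$. Regularity means that multiplying $\rho$ by $1+t$ changes $|B|$ by a factor $1+O(|S|\,|t|)$ for small $t$.

Assume that $\norm g_{U^3}>0$. Apply this theorem on each $H_n$ and pass to the limit. The pseudometric $\norm\cdot=\norm\cdot_S$ on $H$ is totally bounded, and so its balls have positive measure. Write $B(r)=\{x\colon\norm x<r\}$.

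By regularity, we keep a nonzero correlation when the indicator function of $y+B$ is replaced by a Lipschitz function supported at a positive distance from its boundary. Next, apply a partition of unity and translate $g$. We obtain $r>0$, a map $\phi$ that is locally quadratic on $B(10r)$, and a Lipschitz function $\psi$ supported in $B(r)$, such that the limit function $a=\psi e(\phi)$ satisfies $m(g\bar a)\ne0$. Translates of elementary functions are elementary, so it remains to show that $a$ is elementary.

\subsection{Compactness}
For $h\in B(r)$, put
\[
\ell_h(x)=\phi(x+h)-\phi(x)-\phi(h)+\phi(0).
\]
Then $\ell_h(x+t)=\ell_h(x)+\ell_h(t)$ whenever $x$, $t$ and $x+t$ lie in $B(9r)$. Let $\psi_1(x)=\min\bigl(1,(3-\norm x/r)_+\bigr)$ and $b_h=\psi_1e(\ell_h)$. For $t\in B(r)$,
\begin{equation}
\label{eq:local}
\norm{\sigma^tb_h-e(\ell_h(t))\,b_h}_\infty\le\norm t/r .
\end{equation}

The phases of $b_h$ cancel on additive quadruples, so $\norm{b_h}_{U^2}=\norm{\psi_1}_{U^2}\ge m(\psi_1)$. There is therefore a limit $\beta(h)$ of characters of the $H_n$ such that $k_h:=e(-\beta(h))b_h$ satisfies
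\[
|m(k_h)|\ge c:=m(\psi_1)^2>0 .
\]
Integrating~\eqref{eq:local} against $e(-\beta(h))$, we get $|e(\beta(h)(t))-e(\ell_h(t))|\le\norm t/(cr)$. Using~\eqref{eq:local} again,
\[
\norm{\sigma^tk_h-k_h}_\infty\le(1+1/c)\norm t/r\qquad(h,t\in B(r)).
\]
By Ascoli's theorem, the functions $k_h$ form a relatively compact set. So do the translates of $\psi$.

The function $\sigma^ha$ is supported in $B(2r)$, where $\psi_1=1$. Hence
\[
e(-\beta(h))\,\sigma^ha=e(\phi(h)-\phi(0))\cdot\sigma^h\psi\cdot\psi_1e(\phi)\cdot k_h ,
\]
and these functions form a relatively compact set as $h$ ranges over $B(r)$. Finally, $H$ is covered by finitely many sets $h_i+B(r)$. Write each element of $H$ as $h_i+h$ with $h\in B(r)$, and assign to it the character $\beta(h)$. The resulting modulated translates of $a$ are, up to constants of modulus $1$, translates of the preceding functions by the finitely many $h_i$. Thus $a$ is elementary.\qed

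\begin{thebibliography}{99}

\bibitem{AB} E.~Ackelsberg and V.~Bergelson. Multiple recurrence and popular differences for polynomial patterns in rings of integers. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{176} (2024).

\bibitem{ABB} E.~Ackelsberg, V.~Bergelson and A.~Best. Multiple recurrence and large intersections for abelian group actions. \emph{Discrete Anal.} (2021), Paper No.~18.

\bibitem{BHK} V.~Bergelson, B.~Host and B.~Kra, with an appendix by I.~Ruzsa. Multiple recurrence and nilsequences. \emph{Invent. Math.} \textbf{160} (2005), 261--303.

\bibitem{BSST} A.~Berger, A.~Sah, M.~Sawhney and J.~Tidor. Popular differences for matrix patterns. \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022).

\bibitem{CGS} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy. A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds. arXiv:2611.17567.

\bibitem{F} N.~Frantzikinakis. Multiple ergodic averages for three polynomials and applications. \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 5435--5475.

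\bibitem{G} B.~Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.} \textbf{15} (2005), 340--376.

\bibitem{GT1} B.~Green and T.~Tao. An inverse theorem for the Gowers $U^3(G)$ norm. \emph{Proc. Edinb. Math. Soc.} \textbf{51} (2008), 73--153.

\bibitem{GT2} B.~Green and T.~Tao. An arithmetic regularity lemma, an associated counting lemma, and applications. In \emph{An irregular mind}, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334.

\bibitem{GTZ} B.~Green, T.~Tao and T.~Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. \emph{Ann. of Math.} \textbf{176} (2012), 1231--1372.

\bibitem{HK} B.~Host and B.~Kra. Analysis of two step nilsequences. \emph{Ann. Inst. Fourier} \textbf{58} (2008), 1407--1453.

\bibitem{JST} A.~Jamneshan, O.~Shalom and T.~Tao. The structure of arbitrary Conze--Lesigne systems. \emph{Commun. Amer. Math. Soc.} \textbf{4} (2024).

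\bibitem{SSZ} A.~Sah, M.~Sawhney and Y.~Zhao. Patterns without a popular difference. \emph{Discrete Anal.} (2021), Paper No.~8.

\bibitem{Sz} B.~Szegedy. Higher order Fourier analysis as an algebraic theory I. arXiv:0903.0897.

\end{thebibliography}
\end{document}
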